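\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wR}{\widetilde R}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
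\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\prim}{\mathrm{prim}}

\title[Exceptional objects in Kuznetsov components]{Nonexistence of exceptional objects in Kuznetsov components of Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14J45, 14J70.}
\keywords{Fano hypersurfaces, Kuznetsov components, semiorthogonal decompositions, matrix factorizations.}

\begin{document}

\begin{abstract}
Let $X\subset\PP^{N-1}$ be a smooth complex Fano hypersurface of degree $d\ge3$ and dimension at least four, and let $a$ be the least nonnegative residue of $-N$ modulo $d$. We show that the Kuznetsov component of $X$ contains no exceptional object if $2a\le d$. If $2a<d$, we show that each of its semiorthogonal decompositions has only one component with nonzero Hochschild homology.
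\end{abstract}

\maketitle

\section{Introduction}

A connected Calabi--Yau category has no nontrivial semiorthogonal decomposition, since Serre duality makes every such decomposition orthogonal \cite{Bridgeland}, \cite[Section 5.1]{KuznetsovCY}. A smooth Fano hypersurface $X\subset\PP^{N-1}$ of degree $d$ and index $i=N-d$ carries a category which is close to being Calabi--Yau. This is its Kuznetsov component, defined by
\[
 \Db(X)=\langle\Ku(X),\OO_X,\OO_X(1),\dots,\OO_X(i-1)\rangle.
\]
The Serre functor of $\Ku(X)$ is a shift when $d$ divides $N$. In general only a power of it is a shift, and this does not prevent decompositions: the Kuznetsov component of a cubic surface has a full exceptional collection. It is therefore not clear that $\Ku(X)$ cannot be made smaller by removing further exceptional objects. The role of these categories as building blocks in the study of rationality \cite{KuznetsovRat} leads to the following expectation.

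\begin{conjecture}\label{conj:main}
The Kuznetsov component of a smooth complex Fano hypersurface of degree and dimension at least three has no nontrivial semiorthogonal decomposition. In particular, it contains no exceptional object.
\end{conjecture}

Define the integer $a$ by
\[
 0\le a<d,\qquad N+a\equiv0\pmod d,
\]
so that $a=0$ is the Calabi--Yau case. In every degree, we prove the assertion about exceptional objects for more than half of the possible values of $a$. For at least half of them we also prove indecomposability up to components with zero Hochschild homology.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex Fano hypersurface of degree $d\ge3$ and dimension at least four.
\begin{enumerate}
\item If $2a\le d$, then $\Ku(X)$ contains no exceptional object.
\item If $2a<d$, then in every semiorthogonal decomposition of $\Ku(X)$ exactly one component has nonzero Hochschild homology.
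\end{enumerate}
\end{theorem}

No generality assumption is made on $X$, and the objects may be arbitrary complexes. Part (1) covers all cases with $d\mid 2N$, in which the square of the Serre functor is a shift. Quartics of even dimension are examples.

\begin{corollary}\label{cor:maximal}
Let $X$ be as in Theorem \ref{thm:main}, with $2a\le d$. Then $\OO_X,\dots,\OO_X(i-1)$ is not contained in a longer exceptional collection. In particular, the pair $\OO_X,\OO_X(1)$ on a smooth quartic fourfold cannot be extended.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} falls short of Conjecture \ref{conj:main}. It does not treat the range $2a>d$, it excludes only exceptional objects when $2a=d$, and it does not exclude phantoms. See Section \ref{sec:further}.
\end{remark}

The proof uses matrix factorizations. Forms of degree $a$ are natural transformations from the identity to a shifted Serre functor, and so they act trivially on a component whose Hochschild homology lies in degree zero. Their null-homotopies allow us to carry that component to \emph{every} smooth hypersurface of the same degree and dimension. We carry it to one having an automorphism with only $i$ fixed points, and apply a Lefschetz formula.

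We work over $\C$. All categories have their standard dg enhancements, and functors and natural transformations are taken in the enhanced sense. Square brackets $[-,-]$ denote supercommutators. We assume $d\ge3$, $N\ge6$ and $N>d$ unless we say otherwise.

\subsection{Related Work}
The case $a=0$ of Conjecture \ref{conj:main} is known by the Calabi--Yau argument \cite[Section 5.1]{KuznetsovCY}. For the cubic threefold and several other Fano threefolds, the Euler form rules out exceptional objects in the Kuznetsov component; see \cite{BMMS} and the account in \cite{Przyjalkowski}. The Euler form is not negative in general: for even $d$, the stabilized residue field $K$ has $\chi(K,K)=\sum_j\binom N{dj}>0$.

Kawatani and Okawa \cite{KawataniOkawa} used canonical sections to constrain semiorthogonal decompositions of varieties, and proved that these decompositions are invariant under connected groups. Lemma \ref{lem:vanishing} and the last step of Proposition \ref{prop:transport} are versions of their two arguments. Polynomials have been read as natural transformations between the identity and the Serre functor of a component in work on categorical Torelli theorems, for instance by Lin and Zhang \cite{LinZhangSerre} and by Ma \cite[Section 2]{Ma}.

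Semiorthogonal decompositions extend to nearby fibres of a family \cite{BOR}, and Lin and Zhang \cite{LinZhangPartners} recently proved a similar result for equivalences of Kuznetsov components. Here we must reach a prescribed special fibre, which these results do not allow. Our tool, Lemma \ref{lem:step}, is modelled on Maranda's theorem on lattices over orders \cite{Maranda} and on finite determinacy arguments in singularity theory.

\subsection{AI Disclosure}
This paper was written by an AI system.

\section{Sections of the Serre functor}

Let $R=\C[x_1,\dots,x_N]$, and let $f\in R_d$ be an equation of $X$. Put
\[
 r=N-2\lceil N/d\rceil.
\]
Then $r>0$, because $\lceil N/d\rceil\le(N+2)/3$ and $N>4$.

We identify $\HH_*(X)$ with $H^*(X,\C)$, compatibly with the action of Fourier--Mukai kernels \cite{MacriStellari}, so that $\HH_0(X)=\bigoplus_pH^{p,p}(X)$. Write
\[
 H^*(X,\C)=H_\amb\oplus H_\prim,
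\]
where $H_\amb\subset\HH_0(X)$ is spanned by the powers of the hyperplane class. By Griffiths' residue description, the degree $a$ part of the Jacobian ring is a nonzero piece $H_\prim^{p,q}$ with $p-q=r$. Hence $H_\prim\not\subset\HH_0(X)$.

The components of a semiorthogonal decomposition of $\Db(X)$ are admissible, smooth and proper. Their projection functors act on $\HH_*(X)$ as orthogonal idempotents with sum the identity, and the images are the Hochschild homologies of the components \cite[Theorem 7.3]{KuznetsovHH}. We call an admissible subcategory $\cB$ \emph{small} if $\HH_j(\cB)=0$ for all $j\ne0$. An exceptional object generates a small subcategory.

\begin{lemma}\label{lem:small}
In a semiorthogonal decomposition of $\Db(X)$, exactly one component is not small. Every small admissible subcategory $\cB$ satisfies $\HH_*(\cB)\subset H_\amb$.
\end{lemma}

\begin{proof}
Let $V\subset R_d$ be the set of equations of smooth hypersurfaces. Semiorthogonal decompositions in a smooth proper family form an algebraic space \'etale over the base \cite{BOR}. Thus the given decomposition and its projection kernels extend over a connected \'etale neighbourhood $V'\to V$ of $f$. The idempotents above therefore commute with the image of $\pi_1(V')$, which has finite index in the monodromy group.

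This image acts trivially on $H_\amb$. It acts irreducibly and nontrivially on $H_\prim$, since its Zariski closure contains the symplectic or special orthogonal group of $H_\prim$ \cite{Beauville}. Each idempotent thus preserves both summands and acts on $H_\prim$ as $0$ or $1$. Exactly one acts as $1$, and its component is not small. The others have image in $H_\amb$. For the second assertion, apply this to $\langle\cB^\perp,\cB\rangle$.
\end{proof}

Grade $R$ by $\Z^2/\Z(d,-2)$, with $\deg x_j=(1,0)$ and with parity given by the last coordinate. A \emph{factorization} of $f$ is a graded free $R$-module with an endomorphism $D$ of degree $(0,1)$ such that $D^2=f$. Those of finite rank form a dg category $\MF(f)$. We write $(j)[k]$ for the shift of grading by $(j,k)$, so that $(d)\simeq[2]$. Orlov's theorem \cite{Orlov} gives an equivalence $\MF(f)\simeq\Ku(X)$, which by construction commutes with the linear automorphisms preserving $f$. We identify the two categories. The Serre functor is \cite{FaveroKelly,KuznetsovCY}
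\begin{equation}\label{eq:serre}
 S\simeq(-N)[N]\simeq(a)[r].
\end{equation}

Functors are described as follows. Let $\wR=\C[x_1,\dots,x_N,y_1,\dots,y_N]$, graded by
\[
 \Z^3/\langle(d,0,-2),(0,d,-2)\rangle,\qquad
 \deg x_j=(1,0,0),\quad\deg y_j=(0,1,0).
\]
We abbreviate the degree $(j,0,k)$ to $(j,k)$. For $f'\in R_d$, a \emph{kernel from $f$ to $f'$} is a graded free $\wR$-module $P$ of finite rank with an endomorphism $D$ of degree $(0,1)$ such that
\[
 D^2=f'(x)-f(y).
\]
It defines a dg functor $\Phi_P$ from $\MF(f)$ to factorizations of $f'$ of possibly infinite rank. Namely, $\Phi_P(E)$ is the part of $P\otimes_{\C[y]}E$ in degrees $(*,0,*)$, and $\Phi_P(\alpha)=1\otimes\alpha$. If $f'$ also defines a smooth hypersurface, then $\Phi_P(E)$ is homotopy equivalent to an object of $\MF(f')$, and $P\mapsto\Phi_P$ is an equivalence from kernels to functors $\MF(f)\to\MF(f')$ \cite[Section 5]{BFK}. No idempotent completion is needed, since these graded categories are Krull--Schmidt.

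A bar denotes reduction modulo $\fn=(x,y)\subset\wR$. A kernel is \emph{reduced} if $\overline D=0$, and every kernel is homotopy equivalent to a reduced one. Elements of $R$ act on kernels through the variables $x$. Let $H^{j,k}(P)$ be the cohomology in degree $(j,k)$ of the complex $\End_{\wR}(P)$ with differential $[D,-]$. For smooth $f'$, it is the space of natural transformations $\Phi_P\to(j)[k]\circ\Phi_P$.

\begin{lemma}\label{lem:vanishing}
Let $\iota\colon\cB\hookrightarrow\MF(f)$ be admissible, with right adjoint $\iota^!$, and let $P$ be a kernel of $\iota\iota^!$. Then
\[
 H^{0,k}(P)\simeq\HH^k(\cB),\qquad H^{a,k}(P)\simeq\HH_{r-k}(\cB).
\]
In particular, if $\cB$ is small, then $H^{a,k}(P)=0$ for $k\le0$.
\end{lemma}

\begin{proof}
Precomposition with $\iota^!$ is fully faithful, because $\iota^!$ has a fully faithful adjoint. Therefore
\[
 H^{j,k}(P)\simeq\Hom\bigl(\iota,(j)[k]\circ\iota\bigr)
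 \simeq\Hom\bigl(\id_\cB,\iota^!\circ(j)[k]\circ\iota\bigr).
\]
For $j=0$ this is $\HH^k(\cB)$. The Serre functor of $\cB$ is $S_\cB=\iota^!S\iota$. So for $j=a$, formula \eqref{eq:serre} gives $\Hom(\id_\cB,S_\cB[k-r])$, which is $\HH_{r-k}(\cB)$ because $\cB$ is smooth and proper. The last assertion follows from $r>0$.
\end{proof}

Thus, when $\cB$ is small, every $g\in R_a$ can be written as $g=[D,h]$ for an endomorphism $h$ of $P$ of degree $(a,-1)$.

\section{Changing the equation}

In this section we assume $0<2a\le d$. We first show how a null-homotopy of $g$ lets us add a multiple of $g^2$ to the equation. We allow parameters in a commutative $\C$-algebra $A$ placed in degree zero. A kernel over $A$ is defined as before, with $\wR\otimes A$ in place of $\wR$ and with $f'\in R_d\otimes A$.

\begin{lemma}\label{lem:step}
Let $P$ be a kernel over $A$ from $f$ to $f'$. Let $0\ne g\in R_a$ and $w\in R_{d-2a}\otimes A$. Suppose that $g=[D,h]$, where $h$ has degree $(a,-1)$ and $wh^2$ is nilpotent. Then there is a kernel $P'$ over $A$ from $f$ to $f'+g^2w$, with the same underlying module and with $\overline{D'}=\overline D$, such that:
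\begin{enumerate}
\item $\End(P')\simeq\End(P)$ as complexes of graded $\wR\otimes A$-modules;
\item at each $\C$-point of $\operatorname{Spec}A$, if $\Phi_P$ is fully faithful on a triangulated subcategory $\cB\subset\MF(f)$, then so is $\Phi_{P'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The new differential.}
The element $c=h^2$ commutes with $h$. It also commutes with $D$, since $[D,h^2]=gh-hg=0$. As $wc$ is nilpotent, the series
\[
 b=\sum_{k\ge0}\frac{(-1)^k}{k+1}\binom{2k}{k}w^{k+1}c^k
\]
is a finite sum. It has degree $(d-2a,0)$, and the Catalan recursion gives $b+b^2c=w$. Put
\[
 D'=D+gbh.
\]
This has degree $(d,-1)=(0,1)$, agrees with $D$ modulo $\fn$, and satisfies
\[
 (D')^2=D^2+gb\,[D,h]+g^2b^2c=D^2+g^2w.
\]

\smallskip\noindent
\emph{Step 2: Comparison of the endomorphism complexes.}
On $\End(P)$ consider the operators
\[
 \partial=[D,-],\qquad\partial'=[D',-],\qquad
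 \eta=[bh,-],\qquad L(\varphi)=h\varphi.
\]
They satisfy $\partial'=\partial+g\eta$ and $\partial L+L\partial=g$. Set $U=1+\eta L$. Then $gU=\partial'L+L\partial$, and hence
\[
 g\,\partial'U=\partial'L\partial=g\,U\partial.
\]
Multiplication by $g$ is injective, so $\partial'U=U\partial$.

Up to signs depending on the parity of $\varphi$, the element $(\eta L)^m(\varphi)$ is a linear combination of terms
\[
 w^k\,h^j\varphi\,h^{2k-j},\qquad k\ge m,\quad 0\le j\le2k.
\]
One of the exponents $j$ and $2k-j$ is at least $k$, so each term contains the factor $(wh^2)^{\lfloor k/2\rfloor}$. Thus $\eta L$ is nilpotent and $U$ is invertible. This proves (1).

\smallskip\noindent
\emph{Step 3: Full faithfulness.}
We may assume $A=\C$. Let $E\in\cB$. The factorizations $\Phi_P(E)$ and $\Phi_{P'}(E)$ have the same underlying module, and their differentials differ by $gbh\otimes1$. Step 2 did not use finiteness of the rank. With $h\otimes1$ in place of $h$, it gives an isomorphism of complexes
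\[
 U\colon\End(\Phi_P(E))\xrightarrow{\ \sim\ }\End(\Phi_{P'}(E)).
\]
For every endomorphism $\alpha$ of $E$, the operator $1\otimes\alpha$ supercommutes with $h\otimes1$. Consequently
\begin{equation}\label{eq:linear}
 U(1\otimes\alpha)=U(1)\circ(1\otimes\alpha).
\end{equation}

Let $\Lambda$ and $\Lambda'$ be the graded endomorphism algebras of $E$ and $\Phi_{P'}(E)$ in the homotopy categories. Let $\rho\colon\Lambda\to\Lambda'$ be induced by $\Phi_{P'}$, and let $v\in\Lambda'$ be the class of $U(1)$. By \eqref{eq:linear} and the assumption on $\Phi_P$, the map $\alpha\mapsto v\rho(\alpha)$ is bijective. In particular $\Lambda'$ is finite-dimensional, and left multiplication by $v$ is surjective, hence bijective. So $\rho$ is bijective. Applying this to direct sums of two objects proves (2).
\end{proof}

The endomorphism $wh^2$ has degree zero. It is nilpotent as soon as it vanishes modulo $\fn$, because the matrix entries of its $m$th power then lie in $\fn^m$ and have degrees independent of $m$. This is automatic when $2a<d$. When $2a=d$, we use the following lemma.

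\begin{lemma}\label{lem:boundary}
Suppose that $d=2a\ge4$. Let $P$ be a reduced kernel over $\C$ from $f$ to $f'$ such that
\begin{equation}\label{eq:hypotheses}
 H^{0,0}(P)=\C,\qquad H^{0,1}(P)=H^{a,0}(P)=H^{a,-1}(P)=0.
\end{equation}
If $h$ has degree $(a,-1)$ and $[D,h]\in R_a$, then $\overline h^{\,2}=0$.
\end{lemma}

\begin{proof}
Since $P$ is reduced, exact endomorphisms vanish modulo $\fn$. Choose elements $h_s$ with $[D,h_s]=s$, depending linearly on $s\in R_a$. As $H^{a,-1}(P)=0$, the reduction $\overline h_s$ is independent of the choice. The element $[h_s,h_{s'}]$ is closed of degree zero, so it is a scalar plus an exact element. Thus
\[
 \overline h_s\overline h_{s'}+\overline h_{s'}\overline h_s=q(s,s')\id
\]
for a symmetric bilinear form $q$ on $R_a$. We must show that $q=0$.

Fix $g\in R_a$. Every $F\in R_d=R_a\cdot R_a$ can be written as $F=[D,\Theta]$ with $\Theta$ of degree $(0,1)$. Then $[\Theta,h_g]$ is closed of degree $(a,0)$, so it equals $[D,\psi]$ for some $\psi$ of degree $(a,-1)$. Using the ordinary trace on $\overline P$, set
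\[
 \beta_g(F)=\frac{2}{\rk P}\,\tr\bigl(\overline h_g\overline\psi\bigr).
\]
This does not depend on $\psi$, which is unique up to an exact element. It does not depend on $\Theta$ either. Indeed, $H^{0,1}(P)=0$, so two choices differ by some $[D,\gamma]$. This changes $\psi$ by $\gamma h_g-h_g\gamma$, which contributes zero to the trace. Hence $\beta_g$ is a linear form on $R_d$.

We compute it in two ways. For $F=ss'$ with $s,s'\in R_a$, take $\Theta=sh_{s'}$ and $\psi=h_s[h_{s'},h_g]$. This gives
\begin{equation}\label{eq:product}
 \beta_g(ss')=q(s,g)\,q(s',g).
\end{equation}
Next let $\xi$ be a linear vector field in the variables $x$, acting on matrices entry by entry in a homogeneous basis of $P$. Differentiating $D^2=f'(x)-f(y)$ and $[D,h_g]=g$ shows that for $F=\xi f'$ we may take $\Theta=\xi(D)$ and $\psi=h_{\xi g}-\xi(h_g)$. The entries of $\xi(h_g)$ lie in $\fn$, so
\begin{equation}\label{eq:field}
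 \beta_g(\xi f')=q(g,\xi g).
\end{equation}

By \eqref{eq:product}, the linear form $q(-,g)\in R_a^\vee$ satisfies all quadratic equations of the cone over the $a$th Veronese variety. These equations define the cone, so the image of $q\colon R_a\to R_a^\vee$ is a linear subspace contained in it. The Veronese variety contains no line, since $a\ge2$. Therefore $q$ has rank at most one, and
\[
 q(s,s')=s(p)s'(p)
\]
for some $p\in\C^N$. Now \eqref{eq:product} says that $\beta_g(F)=g(p)^2F(p)$. If $p\ne0$, then \eqref{eq:field} gives
\[
 (\xi g)(p)=(\xi f')(p)\,g(p)
\]
whenever $g(p)\ne0$, and hence for all $g\in R_a$. Choose coordinates with $p=(1,0,\dots,0)$, and take $\xi=x_1\,\partial/\partial x_2$ and $g=x_1^{a-1}x_2$. The left side is $1$ and the right side is $0$. This contradiction shows that $p=0$, so $q=0$.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $\cB\subset\MF(f)$ be a small admissible subcategory. If $2a=d$, assume that $\cB$ is generated by an exceptional object. Let $f_0\in R_d$ define any smooth hypersurface. Then there is an admissible subcategory $\cB_0\subset\MF(f_0)$ which is equivalent to $\cB$ and is preserved by every $t\in\GL_N$ with $f_0\circ t=f_0$.
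\end{proposition}

\begin{proof}
\emph{Step 1: A family over all equations.}
Let $P$ be a reduced kernel of $\iota\iota^!$. Then $\Phi_P$ is fully faithful on $\cB$, and $H^{a,0}(P)=0$ by Lemma \ref{lem:vanishing}. If $2a=d$, then $\HH^*(\cB)=\C$, and the same lemma gives all of \eqref{eq:hypotheses}.

Choose linear forms $\ell_1,\dots,\ell_m$ whose $d$th powers form a basis of $R_d$, and let $A=\C[u_1,\dots,u_m]$. We construct reduced kernels $P_j$ over $A$ from $f$ to $f+\sum_{k\le j}u_k\ell_k^d$, such that $\End(P_j)\simeq\End(P)\otimes A$ and every fibre of $P_j$ defines a functor that is fully faithful on $\cB$. Start with $P_0=P\otimes A$.

Given $P_{j-1}$, we have $H^{a,0}(P_{j-1})=0$, so $\ell_j^a=[D,h]$ for some $h$. Put $g=\ell_j^a$ and $w=u_j\ell_j^{d-2a}$. If $2a<d$, then $w$ vanishes modulo $\fn$. If $2a=d$, then every fibre of $P_{j-1}$ satisfies \eqref{eq:hypotheses}. By Lemma \ref{lem:boundary}, the matrix $\overline h^{\,2}$ vanishes at every $\C$-point of $\operatorname{Spec}A$, so it is zero. In both cases $wh^2$ is nilpotent, and Lemma \ref{lem:step} produces $P_j$.

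We regard $\cP=P_m$ as a family of kernels $\cP_{f'}$ from $f$ to $f'$, indexed by all $f'\in R_d$.

\smallskip\noindent
\emph{Step 2: Invariance.}
Let $G=\GL_N$. For $\gamma\in G$, the substitution $\gamma^*$ takes factorizations of $f_0\circ\gamma^{-1}$ to factorizations of $f_0$. We obtain fully faithful functors
\[
 \Psi_\gamma=\gamma^*\circ\Phi_{\cP_{f_0\circ\gamma^{-1}}}\big|_{\cB}\colon\cB\longrightarrow\MF(f_0).
\]
Their images $\cC_\gamma$ are admissible, since $\cB$ is smooth and proper. If $f_0\circ t=f_0$, then $\cC_t=t^*\cC_1$. It therefore suffices to show that $\cC_\gamma$ is independent of $\gamma$, and to put $\cB_0=\cC_1$.

Choose classical generators $E$ of $\cB$ and $K$ of $\MF(f_0)$. The $\Psi_\gamma$ are the fibres of an $\OO(G)$-linear bimodule over the smooth and proper dg algebras $\RHom(E,E)$ and $\RHom(K,K)$. Its underlying complex consists of free $\OO(G)$-modules. It is a direct summand of
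\[
 K^\vee\otimes_{\C[x]}\cP_G\otimes_{\C[y]}E,
\]
where $\cP_G$ is the kernel over $\OO(G)$ with fibres $\gamma^*\cP_{f_0\circ\gamma^{-1}}$. The cohomology of this complex is finitely generated over $\wR\otimes\OO(G)$. It is killed by the partial derivatives of $f_0(x)$ and of $f(y)$, which are null-homotopic on $K$ and on $E$. So it is finitely generated over the regular ring $\OO(G)$, and the bimodule is perfect \cite[Lemma 2.8]{ToenVaquie}. Hence the right adjoints $\Psi_\gamma^!$ also form a perfect family over $G$, and so do the objects
\[
 K_\gamma=\cone\bigl(\Psi_\gamma\Psi_\gamma^!K\longrightarrow K\bigr).
\]

The object $K_\gamma$ generates $\cC_\gamma^\perp$. Thus $\cC_\gamma\subset\cC_\delta$ if and only if $\RHom(\Psi_\gamma E,K_\delta)=0$. These complexes are the fibres of a perfect complex on $G\times G$, so the condition is open. The equivalence relation $\cC_\gamma=\cC_\delta$ therefore has open classes. Since $G$ is connected, there is only one class.
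\end{proof}

\section{Proof of the main result}

It remains to choose $f_0$. We take the sum of a Fermat polynomial and a Klein polynomial. Recall that $i=N-d$.

\begin{lemma}\label{lem:automorphism}
If $2a\le d$, then there are a smooth hypersurface $X_0=V(f_0)\subset\PP^{N-1}$ of degree $d$ and an element $t\in\GL_N$ of finite order such that $f_0\circ t=f_0$ and $t$ has exactly $i$ fixed points on $X_0$.
\end{lemma}

\begin{proof}
Since $i>0$ and $i\equiv-a\pmod d$, we have $i\ge d-a\ge d/2$, so $i\ge2$. If $d=3$, then $i\ge3$ because $N\ge6$. In all cases
\begin{equation}\label{eq:size}
 (d-2)(d-1)^{i-1}>2.
\end{equation}
Rename the coordinates $x_j$, $j\in\Z/d$, and $z_l$, $l\in\Z/i$, and put
\[
 f_0=\sum_{j\in\Z/d}x_j^d+\sum_{l\in\Z/i}z_l^{d-1}z_{l+1}.
\]
At a critical point of $f_0$, all $x_j$ vanish, and the monomials $\mu_l=z_l^{d-1}z_{l+1}$ satisfy $\mu_{l-1}=(1-d)\mu_l$. So all $\mu_l$ vanish. If $z_{l-1}\ne0$, it follows that $z_l=0$ and $\partial f_0/\partial z_l=z_{l-1}^{d-1}\ne0$, which is absurd. Thus $X_0$ is smooth.

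Let $M=|(1-d)^i-1|$, and let $\zeta$ and $\lambda$ be primitive roots of unity of orders $d$ and $M$. The substitution
\[
 t\colon\quad x_j\longmapsto\zeta^jx_j,\qquad z_l\longmapsto\lambda^{(1-d)^l}z_l
\]
preserves $f_0$. By \eqref{eq:size},
\[
 0<|(1-d)^l-1|\le(d-1)^{i-1}+1<(d-1)^i-1\le M\qquad(0<l<i).
\]
Hence $1-d$ has order exactly $i$ modulo $M$, and the case $l=1$ gives $M>d$. The eigenvalues of $t$ on the $z_l$ are therefore distinct primitive $M$th roots of unity, and none is a power of $\zeta$. So the fixed points of $t$ on $\PP^{N-1}$ are the coordinate points. Those lying on $X_0$ are the $i$ points corresponding to the $z_l$.
\end{proof}

For an endofunctor $\tau$ of a smooth and proper dg category $\cC$, let $\HH_*(\cC,\tau)$ be the Hochschild homology with coefficients in the bimodule $\RHom(-,\tau(-))$. The Lefschetz formula of Lunts \cite{Lunts} states that
\begin{equation}\label{eq:lefschetz}
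 \sum_j(-1)^j\dim\HH_j(\cC,\tau)=\sum_j(-1)^j\tr\bigl(\tau\mid\HH_j(\cC)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cB\subset\Ku(X)$ be a small admissible subcategory. Assume that $2a<d$, or that $2a=d$ and $\cB$ is generated by an exceptional object. We claim that $\HH_*(\cB)=0$.

If $a=0$, then Lemma \ref{lem:vanishing} gives $\HH^0(\cB)=0$, so $\cB=0$. Suppose that $a>0$. Take $X_0$ and $t$ from Lemma \ref{lem:automorphism}, and $\cB_0\subset\Ku(X_0)$ from Proposition \ref{prop:transport}. The functor $t^*$ preserves every component of
\[
 \Db(X_0)=\bigl\langle\cB_0^\perp\cap\Ku(X_0),\ \cB_0,\ \OO_{X_0},\dots,\OO_{X_0}(i-1)\bigr\rangle.
\]
It follows that $\HH_*(\Db(X_0),t^*)$ is the direct sum of the corresponding groups of the components. Indeed, it can be computed on the dg category of objects lying in one of the components. A term of the cyclic bar complex which involves two different components has an acyclic tensor factor, by semiorthogonality and invariance.

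On the other hand, $\HH_*(\Db(X_0),t^*)$ is the cohomology of the derived intersection of the diagonal with the graph of $t$. This intersection is transverse, since $t$ has finite order and isolated fixed points. So its cohomology has total dimension $i$. Each of the $i$ line bundles contributes one dimension, and therefore
\[
 \HH_*(\cB_0,t^*)=0.
\]

The category $\cB_0\simeq\cB$ is small. By Lemma \ref{lem:small} applied to $X_0$, its Hochschild homology lies in $H_\amb$, on which $t^*$ acts trivially. Formula \eqref{eq:lefschetz} now reads $0=\dim\HH_0(\cB_0)$. This proves the claim.

An exceptional object generates a small subcategory with $\HH_0=\C$, so the claim implies (1). For (2), complete a decomposition of $\Ku(X)$ to one of $\Db(X)$ by adding the line bundles. By Lemma \ref{lem:small}, exactly one component of $\Ku(X)$ is not small, and the claim applies to all the others.
\end{proof}

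\begin{proof}[Proof of Corollary \ref{cor:maximal}]
Suppose that an exceptional object $E$ can be inserted in the collection. Mutating $E$ to the left through the line bundles which precede it gives an exceptional object of $\Ku(X)$, contrary to Theorem \ref{thm:main}(1). For a quartic fourfold we have $N=6$, $i=2$ and $a=2$.
\end{proof}

The next remark shows that the conditions $d\ge3$ and $d<N$ are both needed.

\begin{remark}
For a quadric one always has $2a\le d$, but the Kuznetsov component is generated by exceptional spinor bundles. If $N<d\le2N$, then $a=d-N$ again satisfies $2a\le d$, but the stabilized residue field is an exceptional object of $\MF(f)$ \cite{Orlov}. This object exists for every equation and is invariant under linear automorphisms, just as in Proposition \ref{prop:transport}. The Fano condition enters through the count of fixed points.
\end{remark}

\section{Further directions}\label{sec:further}

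Lemmas \ref{lem:small} and \ref{lem:vanishing} hold for every $a$, and the construction in Lemma \ref{lem:automorphism} needs only $i\ge2$. The main use of the inequality $2a\le d$ is in Lemma \ref{lem:step}, where the change of equation has to be divisible by $g^2$. For $i\ge2$, the following statement would remove the restriction on $a$ from both parts of Theorem \ref{thm:main}.

\begin{conjecture}\label{conj:transport}
The conclusion of Proposition \ref{prop:transport} holds for every value of $a$ and every small admissible subcategory of $\Ku(X)$.
\end{conjecture}

Phantoms cannot be detected by a Lefschetz number, so Conjecture \ref{conj:main} needs a further argument even when $2a<d$. In that range, Proposition \ref{prop:transport} shows that a nonzero small component for one smooth hypersurface gives one for all of them. It therefore suffices to prove the conjecture for a single hypersurface of the given degree and dimension, such as the Fermat hypersurface.

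One can also ask about exceptional collections which do not contain the standard line bundles.

\begin{conjecture}\label{conj:length}
Let $X$ be a smooth complex Fano hypersurface of degree and dimension at least three. Then every exceptional collection in $\Db(X)$ has length at most the index of $X$.
\end{conjecture}

The dimension count in the proof of Theorem \ref{thm:main} gives this bound for collections of $t$-invariant objects on $X_0$. What is missing is an analogue of Proposition \ref{prop:transport} for the whole derived category.

\end{document}
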